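\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (continued)}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}\newcommand{\tW}{\tilde{\mathcal W}}
\newcommand{\Crand}{\mathcal C^{\mathrm{rand}}}
\newcommand{\tp}{\mathsf{tp}}\newcommand{\Unif}{\mathsf{Unif}}
\newcommand{\Bad}{\mathsf{Bad}}
\DeclareMathOperator*{\avg}{avg}

\begin{document}
\title{The Capacity Region of Byzantine Multiple Access Channels With Adversary Identification}
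\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In communication with adversary identification, some users of a discrete memoryless multiple access channel may be malicious, and the receiver has to recover the honest users' messages or else name a malicious user. For two users, Sangwan, Bakshi, Dey and Prabhakaran decided when both rates can be positive and bounded the capacity region from inside and outside. We determine the capacity region exactly, in single-letter form, for every channel, every number of users and every family of possible coalitions, under both deterministic and randomized coding. For two users the known outer bound turns out to be tight on every channel, and shared randomness never enlarges the region. When exactly one of two users is spoofable, the other always has positive capacity, which we compute. With three users, shared randomness can enlarge the region.
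\end{abstract}

\section{Introduction}
A receiver that serves several transmitters cannot always protect them from one another. It may still be able to hold them accountable, so that a transmitter which spoils somebody else's message is exposed. Sangwan, Bakshi, Dey and Prabhakaran~\cite{SBDP} formalized this for the two-user multiple access channel (MAC) as \emph{communication with adversary identification}. Their main theorem says that both users can have positive rates exactly when the channel is not \emph{spoofable}. They also proved an inner bound on the capacity region, and an outer bound in terms of an arbitrarily varying MAC (AV-MAC) whose states are the channels that either user could have produced by tampering with its own input. They left open the capacity region, the case in which exactly one user is spoofable, and the extension to more users. This paper settles these three questions.

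The following example indicates why a good code for that AV-MAC is not enough.

\begin{example}[XOR channel with leakage]\label{ex:leak}
The inputs $X,Y$ are bits. The receiver sees the pair $(X,Y)$ with probability $\rho\in(0,1)$, and sees $X\oplus Y$ otherwise. If both users are honest, independent random codebooks and joint decoding give each of them rate $(1+\rho)/2$. If one user sends coin flips instead of a codeword, the other is left with a channel of capacity $\rho$, and decoding fails. The output letters have the same statistics whichever user did this. Nevertheless, we shall see that the entire non-adversarial capacity region is achievable with adversary identification, whereas the inner bound of~\cite{SBDP} is strictly smaller.
\end{example}

Our code avoids joint decoding. Each message is cut into pieces, the pieces are decoded one at a time, and a decoded piece is checked against the other users' secret pilot symbols before it is used as side information. A deviating user therefore either supplies useful side information or fails a check. The difficulty is that the right decoding order depends on the attack, which may vary with time. We show that if the users stagger their pieces by independent secret offsets, then a suitable order exists with high probability at all rates allowed by the outer bound.

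\paragraph*{Related works}
The closest work is~\cite{SBDP}, and we know of no later improvement of its bounds; see~\cite{survey} for a recent survey. Both of our converse arguments extend those of~\cite{SBDP}. Its companion~\cite{PartI} treats many users under the stronger requirement that honest messages are always decoded. For many users, the requirement of naming one member of a coalition appears in the work of Anilkumar, Sangwan, Narayanan and Prabhakaran~\cite{ASNP} on function computation. We borrow from there the use of families of coalitions with no common member, and the practice of verifying one user's data before relying on it. That problem has no channel coding and no rates. For the AV-MAC see Jahn~\cite{Jahn} and Pereg and Steinberg~\cite{PS}.

Several tools come from elsewhere. Randomly placed training symbols are used in~\cite{ESSG}, and decoding by empirical mutual information over an unmodelled channel in~\cite{LF}. Staggering codewords so that successive decoding can replace joint decoding is the idea of sliding-window superposition coding~\cite{SWSC}, developed there for fixed channels. Our analysis of the decoding order uses Topkis's monotonicity argument~\cite{Topkis} and resembles the potential method for spatially coupled codes~\cite{YJNP}. Our low-rate decoder is in the style of Csisz\'ar and Narayan~\cite{CN}; in place of their codebook lemma we use an entropy decrement argument of the kind found in~\cite{Tao}. Shared randomness is removed by Ahlswede's elimination technique~\cite{Ahlswede,Jahn}.

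\paragraph*{Summary of contributions}
\begin{itemize}
\item For any number of users and any family of coalitions, we decide which sets of users can be active together (Theorem~\ref{thm:feas}).
\item We determine the deterministic and randomized capacity regions (Theorem~\ref{thm:main}). This is the main result.
\item For two users, we show that both regions equal the outer bound of~\cite{SBDP} on every channel, spoofable or not (Theorem~\ref{thm:two}). Along the way we find a simpler form of spoofability (Proposition~\ref{prop:spoof}).
\end{itemize}

\section{System Model}
\paragraph*{Notation}
Let $[a:b]=\{a,\dots,b\}$ and $[b]=[1:b]$. Logarithms are to base $2$, $\|\cdot\|$ is the $\ell_1$ norm, and $\avg$ is a uniform average. Sequences are in boldface. Their joint type is $\tp(\cdot)$, and their joint type on a set $S$ of positions is $\tp_S(\cdot)$. The symbols $\hat H$ and $\hat I$ denote entropy and mutual information computed from a joint type. For $S\subseteq[k]$ we write $\cX_S=\prod_{j\in S}\cX_j$, $x_S=(x_j)_{j\in S}$ and $R(S)=\sum_{j\in S}R_j$, and we put $\cX=\cX_{[k]}$. We use the standard counting bounds for types~\cite[Ch.~2]{CK} and Hoeffding's inequality~\cite{Hoeffding}: a sum of $r$ independent $[0,1]$-valued variables exceeds its mean by $t$ with probability at most $e^{-2t^2/r}$. The same bound holds for the lower tail and for sampling without replacement.

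The channel $W(z|x_1,\dots,x_k)$ is memoryless, with finite alphabets $\cX_1,\dots,\cX_k,\cZ$ and $|\cZ|\ge2$. An \emph{adversary structure} is a family $\cA$ of subsets of $[k]$ with $\emptyset\in\cA$. One set $B\in\cA$, unknown to the receiver, deviates throughout the transmission. The other users are honest. The model of~\cite{SBDP} is $k=2$, $\cA=\{\emptyset,\{1\},\{2\}\}$.

\begin{defn}[Adversary identifying code]
In an $(N_1,\dots,N_k,n)$ \emph{randomized code}, user $j$ shares a finite-valued key $\kappa_j$ with the receiver, and the keys are independent. User $j$ maps its message $\mu_j\in[N_j]$ and its key to a word in $\cX_j^n$. From the channel output and the keys, the decoder either produces a message tuple or \emph{blames} one user. The code is \emph{deterministic} if the keys are constant.
\end{defn}

An output is \emph{correct for $B$} if it blames a member of $B$, or if it is a tuple whose $j$th entry is $\mu_j$ for every $j\notin B$. The honest messages are independent and uniform. The probability of error $P_e$ is the probability of an output that is not correct for $B$, maximized over $B\in\cA$, the input $\bm a\in\cX_B^n$ and the values of the keys $\kappa_B$. It also bounds the error under any random attack that is independent of the honest messages and keys.

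\begin{defn}[Capacity regions]
A vector $R\ge0$ is \emph{achievable} if there are $(\lfloor2^{nR_1}\rfloor,\dots,\lfloor2^{nR_k}\rfloor,n)$ codes with $P_e\to0$. The closure of the set of achievable vectors is denoted by $\cC$ for deterministic codes and by $\Crand$ for randomized codes.
\end{defn}

\section{Feasibility}\label{sec:feas}
Fix a set $J\subseteq[k]$ of \emph{active} users. In a deterministic code, a user outside $J$ has one message and hence sends a publicly known word.

A \emph{scenario} is a pair $(B,\lambda)$ with $B\in\cA$ and $\lambda:J\setminus B\to\mathbb N$. It records who deviates and labels the message of each honest active user. A \emph{conflict} is a finite list of scenarios $(B_r,\lambda_r)$ such that $\bigcap_rB_r=\emptyset$ and two of the maps $\lambda_r$ differ at a user where both are defined. For a conflict put
\[
E_r=\{(j,\lambda_r(j)):j\in J\setminus B_r\},\qquad \cE=\textstyle\bigcup_rE_r,
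\]
and attach a variable $x_e\in\cX_j$ to each $e=(j,i)\in\cE$.

\begin{defn}[Blocked set]\label{def:blocked}
A conflict is \emph{realizable at} $v\in\cX_{J^c}$ if there are conditional distributions $Q_r$ on $\cX_{B_r}$ such that, for all $x_\cE$ and $z$,
\begin{equation}\label{eq:realize}
\sum_{a\in\cX_{B_r}}Q_r(a|x_{\cE\setminus E_r})\,W(z|a,x_{E_r},v_{J^c\setminus B_r})
\end{equation}
does not depend on $r$. The set $J$ is \emph{blocked} if some conflict is realizable at every $v\in\cX_{J^c}$. (For $J=[k]$ there is one $v$, the empty tuple.)
\end{defn}

Every conflict contains one with at most $k+1$ scenarios. Indeed, keep two scenarios that disagree at a user $j$, and for each user $i\ne j$ keep one scenario with $i\notin B_r$. Realizability passes to the shorter list when the unused variables are fixed arbitrarily. So Definition~\ref{def:blocked} can be checked by finitely many linear programs. The empty set is never blocked.

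\begin{thm}\label{thm:feas}
If $J$ is blocked, every deterministic code with $N_j\ge2$ for $j\in J$ and $N_j=1$ for $j\notin J$ has $P_e\ge1/(2k+2)$. If $J$ is not blocked, there is $\delta>0$ such that, whenever $N=N(n)\to\infty$ and $N\le2^{n\delta}$, there are deterministic codes with $N_j=N$ for $j\in J$, $N_j=1$ for $j\notin J$, and $P_e\to0$.
\end{thm}

The proof is in Appendix~\ref{app:feas}. By Proposition~\ref{prop:spoof} below, the two-user case with $J=\{1,2\}$ is the feasibility criterion of~\cite{SBDP}.

\section{Capacity region}\label{sec:cap}
Let $P=\prod_jP_j$ be a product distribution on $\cX$. For $B\in\cA$, let $\cH_B(P)$ be the set of distributions on $\cX\times\cZ$ of the form
\begin{equation}\label{eq:H}
T(x,z)=P_{B^c}(x_{B^c})\sum_{a\in\cX_B}\Gamma(x_B,a)\,W(z|a,x_{B^c}),
\end{equation}
where $\Gamma$ is any distribution on $\cX_B\times\cX_B$. Here $x_B$ is what the coalition purports to send and $a$ is what it sends. Call a nonempty family $\cF\subseteq\cA$ \emph{ambiguous} if $\bigcap_{B\in\cF}B=\emptyset$. For such a family and $S\subseteq[k]$, let
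\[
\cT_\cF(P)=\bigcap_{B\in\cF}\cH_B(P),\qquad
g_{\cF,S}(P)=\min_{T\in\cT_\cF(P)}I_T(X_S;Z|X_{S^c}).
\]
The set $\cT_\cF(P)$ is a polytope containing $P\times W$. Every $T$ in it has input marginal $P$: each user $j$ lies outside some $B\in\cF$, so $X_j$ has law $P_j$ and is independent of the tuple of all other inputs.

\begin{defn}\label{def:region}
For $J\subseteq[k]$, let $\cR_J$ be the closure of the set of $R\ge0$ for which there are $M\ge1$ and product distributions $P^1,\dots,P^M$, with $P^u_j$ a point mass whenever $j\notin J$, such that
\begin{equation}\label{eq:region}
R(S)\le\avg_{u\in[M]}g_{\cF,S}(P^u)\qquad\text{for all $S\subseteq[k]$ and all ambiguous $\cF$.}
\end{equation}
\end{defn}

The set $\cR_J$ is convex, and its points vanish outside $J$. Since a closure is taken, arbitrary weights may replace the uniform average. By Carath\'eodory's theorem, the number of values of $u$ can then be limited to one more than the number of inequalities. The description is thus single-letter.

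\begin{thm}[Capacity region]\label{thm:main}
For every channel $W$ and adversary structure $\cA$,
\[
\Crand=\cR_{[k]}\qquad\text{and}\qquad \cC=\bigcup_{J\text{ not blocked}}\cR_J .
\]
\end{thm}

\subsection{Outer bound}
\begin{lemma}\label{lem:outer}
If $R$ is achievable with randomized codes, then $R\in\cR_{[k]}$. If $R$ is achievable with deterministic codes and $J=\{j:R_j>0\}$, then $R\in\cR_J$.
\end{lemma}
\begin{proof}
Take a code of length $n$, and let $P^t$ be the law of the inputs at time $t$ when all users are honest. It is a product distribution. In the deterministic case $P^t_j$ is a point mass for $j\notin J$. Fix $\cF$ and $S$, and let $T^t$ attain $g_{\cF,S}(P^t)$.

For $B\in\cF$, write $T^t$ as in \eqref{eq:H} with some $\Gamma_t$. The first marginal of $\Gamma_t$ is $P^t_B$. Let the users in $B$ draw messages and keys honestly, encode them, and pass the letters at time $t$ through the channel $\Gamma_t(a|x_B)$. The output then arises from the $k$ codewords through $\prod_tT^t(z_t|x_t)$. Hence the joint law of messages, keys and output is the same for all $B\in\cF$.

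As $\cF$ is ambiguous, the true message tuple is the only output that is correct for all $B\in\cF$. So it is produced with probability at least $1-|\cF|P_e$. By Fano's inequality,
\begin{align*}
(1-|\cF|P_e)\sum_{j\in S}\log N_j-1&\le I(\mu_S;\bm Z|\mu_{S^c},\kappa)\\
&\le\sum_t\bigl[H(Z_t|X_{S^c,t})-H(Z_t|X_t)\bigr]=\sum_tg_{\cF,S}(P^t).
\end{align*}
The $P^t$ do not depend on $\cF$ or $S$. Thus for each $\epsilon\in(0,1)$ and large $n$, the vector $(1-\epsilon)R$ satisfies \eqref{eq:region} with $M=n$.
\end{proof}

\subsection{Inner bound}
\begin{lemma}\label{lem:inner}
Let $J\ne\emptyset$, $R\in\cR_J$ and $\delta>0$. For all large $n$ there is a randomized code of length $n$ with $\log N_j\ge n(R_j-\delta)$ for $j\in J$, in which each user outside $J$ has one message and a constant key. Its probability of error is $n^{-\omega(1)}$, uniformly over all attacks and all fixed values of the honest messages.
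\end{lemma}

The proof occupies Appendices~\ref{app:sched} and~\ref{app:inner}. Here is an informal account for two users. Time is divided into cells, arranged in rows of $K$ cells. Where the pilots of the two users overlap, the receiver measures the channel in each cell. Either the measurements expose a user, or they are close to channels that appear in \eqref{eq:region}.

User 2 places one codeword on each row. User 1 shifts each row by a secret offset and places one codeword on each column of the shifted array. The receiver decodes these columns from left to right, so that user 1's input becomes known in a growing part of each row. It decodes user 2's codeword in a row as soon as that row offers information $KR_2$. By the chain rule and \eqref{eq:region}, the row leaves at least $KR_1-O(1)$ for user 1. The attack controls how this amount is spread along the row, but the offsets even it out over the columns. The formal construction nests this arrangement once for each user.

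\begin{lemma}\label{lem:derand}
If $J$ is not blocked, then $\cR_J\subseteq\cC$.
\end{lemma}
This is proved in Appendix~\ref{app:derand}, by using the code of Theorem~\ref{thm:feas} to announce the keys.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first identity follows from Lemmas~\ref{lem:outer} and~\ref{lem:inner}. If $R$ is achievable with deterministic codes, its support $J$ is not blocked by Theorem~\ref{thm:feas}, and $R\in\cR_J$ by Lemma~\ref{lem:outer}. The union is closed, so it contains $\cC$. Lemma~\ref{lem:derand} gives the reverse inclusion.
\end{proof}

\section{Two users, and comparison with earlier bounds}\label{sec:two}
Let $k=2$ and $\cA=\{\emptyset,\{1\},\{2\}\}$, and call the inputs $X\in\cX_1$ and $Y\in\cX_2$. Write $W(P,P')$ for the output law under independent inputs with laws $P$ and $P'$, identifying letters with point masses. We recall two definitions from~\cite{SBDP}. The set $\tW$ consists of the MACs $V$ for which there are stochastic matrices $Q_1$ on $\cX_1$ and $Q_2$ on $\cX_2$ with
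\begin{equation}\label{eq:tW}
V(\cdot|x,y)=W(Q_1(x),y)=W(x,Q_2(y))\qquad\text{for all }x,y.
\end{equation}
The channel is \emph{1-spoofable} if there are distributions $b(\tilde x,y)$ on $\cX_2$ and $a(\tilde x,x)$ on $\cX_1$ with
\begin{equation}\label{eq:spoof}
W(x,b(\tilde x,y))=W(\tilde x,b(x,y))=W(a(\tilde x,x),y)\qquad\text{for all }x,\tilde x,y.
\end{equation}
Exchanging the users defines \emph{2-spoofable}.

\begin{prop}\label{prop:spoof}
(i) The set $\{1,2\}$ is blocked if and only if $W$ is 1-spoofable or 2-spoofable.
(ii) $W$ is 1-spoofable if and only if $\tW$ contains a channel $V_0(z|y)$ that does not depend on $x$.
\end{prop}
\begin{proof}
(i) Equation \eqref{eq:spoof} realizes a conflict with three scenarios. Conversely, take a realizable conflict. Replace each scenario with $B=\emptyset$ by two scenarios, with $B=\{1\}$ and $B=\{2\}$, in which the deviating user sends the variable it sent before. The result is still a realizable conflict. Suppose its disagreement is at user 1. It then contains two scenarios with $B=\{2\}$ and different labels, and one with $B=\{1\}$. These give
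\[
W(x,b_1(\tilde x,y))=W(\tilde x,b_2(x,y))=W(a(\tilde x,x),y).
\]
Exchange $x$ and $\tilde x$ and average. This gives \eqref{eq:spoof} with $b=(b_1+b_2)/2$ and with $a$ replaced by its symmetrization.

(ii) If $V_0$ comes from $(Q_1,Q_2)$, then \eqref{eq:spoof} holds with $b(\tilde x,y)=Q_2(y)$ and $a(\tilde x,x)=Q_1(x_0)$ for any fixed $x_0$.

Conversely, assume \eqref{eq:spoof}. As in (i), we may take $a$ symmetric. Put $Q_1(x)=\avg_{\tilde x}a(\tilde x,x)$ and $Q_2(y)=\avg_{\tilde x}b(\tilde x,y)$. Then $W(Q_1(x),y)=W(x,Q_2(y))$. By bilinearity the same identity holds for the powers $(Q_1^r,Q_2^r)$, and hence for their Ces\`aro limits $(\bar Q_1,\bar Q_2)$.

The Markov chain $Q_1$ has only one closed class. For if $x$ and $\tilde x$ lay in different closed classes, the distribution $a(\tilde x,x)=a(x,\tilde x)$ would be supported in each of the two. So all rows of $\bar Q_1$ are equal, and $V_0=W(\bar Q_1(x),y)$ does not depend on $x$.
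\end{proof}

\begin{thm}\label{thm:two}
For every two-user channel, $\cC=\Crand$. This region consists of the pairs $(R_1,R_2)\ge0$ such that, for some $P_UP_{X|U}P_{Y|U}$ with $U$ taking at most four values,
\begin{equation}\label{eq:two}
R_1\le\min I(X;Z|YU),\quad R_2\le\min I(Y;Z|XU),\quad R_1+R_2\le\min I(XY;Z|U).
\end{equation}
Each minimum is over the choices of a channel $V_u\in\tW$ for every value $u$.

If $W$ is 1-spoofable, the region is $\{0\}\times[0,C(V_0)]$, where $C(V_0)$ is the Shannon capacity of any $V_0$ as in Proposition~\ref{prop:spoof}. In that case $C(V_0)>0$ if and only if $W$ is not 2-spoofable.
\end{thm}
\begin{proof}
An ambiguous family that contains $\emptyset$ has $\cT_\cF(P)=\{P\times W\}$, so only $\cF=\{\{1\},\{2\}\}$ matters in \eqref{eq:region}. For this family $\cT_\cF(P)\supseteq\{P\times V:V\in\tW\}$, with equality when $P$ has full support. Minima over the compact set $\tW$ are continuous in $P$. Together with Carath\'eodory's theorem in $\mathbb R^3$, this shows that $\cR_{\{1,2\}}=\Crand$ is the region \eqref{eq:two}. If neither user is spoofable, Proposition~\ref{prop:spoof} and Theorem~\ref{thm:main} give $\cC=\Crand$.

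Suppose $W$ is 1-spoofable; the other case is symmetric. Choosing $V_u=V_0$ gives $\Crand\subseteq\{0\}\times[0,C(V_0)]$. We show that $\cC$ contains this segment, and may assume $C(V_0)>0$. Give user 1 one message and regard its input as the state of an arbitrarily varying channel from $Y$ to $Z$. A code for that channel is an adversary identifying code that never blames. By~\cite[Theorem~1]{CN}, its deterministic average-error capacity is $\max_{P_Y}\min_{P_X}I(Y;Z)$ unless there are distributions $s(y)$ on $\cX_1$ with $W(s(y),y')=W(s(y'),y)$ for all $y,y'$.

By \eqref{eq:tW}, $W(P_X,Q_2(y))=V_0(\cdot|y)$ for every $P_X$. If $s$ existed, extending it linearly would give
\[
V_0(\cdot|y')=W\bigl(s(Q_2(y)),Q_2(y')\bigr)=W\bigl(s(Q_2(y')),Q_2(y)\bigr)=V_0(\cdot|y),
\]
contrary to $C(V_0)>0$. Now obtain $Y$ by passing an optimal input of $V_0$ through $Q_2$. Data processing gives $I(Y;Z)\ge C(V_0)$ for every $P_X$, as required.

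Finally, if $C(V_0)=0$, then $V_0$ does not depend on $y$ either, and $W$ is 2-spoofable by Proposition~\ref{prop:spoof}. If $W$ is 2-spoofable, then $R_2=0$ throughout the region, so $C(V_0)=0$.
\end{proof}

The region \eqref{eq:two} is Jahn's randomized capacity region of the AV-MAC $\tW$~\cite{Jahn}, in the form stated in~\cite{PS}. Hence the deterministic and randomized outer bounds of~\cite{SBDP} are both tight. Its inner bound is not, as we now check.

\begin{examplecont}
When the pair is revealed, the first form in \eqref{eq:tW} shows the true $y$ and the second shows the true $x$. So $Q_1$ and $Q_2$ are identities and $\tW=\{W\}$. Thus $\cC$ is the non-adversarial region, whose largest sum rate is $1+\rho$.

The inner bound of~\cite{SBDP} is the closed convex hull, over $(P_X,P_Y)$, of rectangles $R_1\le\min I(X;Z)$, $R_2\le\min I(Y;Z|X)$ and their counterparts with the users exchanged. Each minimum includes every law $T$ of $(X,Y,Z)$ that has the same three pairwise marginals as $P_XP_YW$. So the sum rate in these rectangles is at most $I_T(XY;Z)$ for any such $T$.

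Leave the revealing branch unchanged, and on the XOR branch use the conditional law
\[
P_X(x)P_Y(y)\mathbf 1\{z=x\oplus y\}-t(-1)^{x+y+z},\qquad t=\tfrac12\min_{x,y}P_X(x)P_Y(y).
\]
The pairwise marginals are preserved. The quantity $I_T(XY;Z)$ is continuous in $(P_X,P_Y)$. It equals $2\rho<1+\rho$ at uniform inputs, and elsewhere it is at most $\rho(H(X)+H(Y))+1-\rho<1+\rho$. By compactness, the largest sum rate of that inner bound is less than $1+\rho$.
\end{examplecont}

\begin{example}[Shared randomness helps with three users]
Let the inputs be bits, let $Z=(X_1\oplus X_2)+X_3\in\{0,1,2\}$, and let at most one user deviate. Users 1 and 2 produce the same effect by sending a uniform bit, so $R_1=R_2=0$ on $\cR_{[3]}$. The set $\{3\}$ is blocked. To see this, take scenarios with $B=\{1\}$ and $B=\{2\}$ and different labels for user 3, and let the deviating user set $X_1\oplus X_2$ to the variable that user 3 is not sending. Hence $\cC=\{0\}$.

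Now let $X_1,X_2$ be constant and $X_3$ uniform. Every ambiguous family has a member that omits user 3. So under every $T\in\cT_\cF(P)$ the output is $X_3$ plus an independent bit $S$, and $I(X_3;Z)=1-H(S)/2\ge1/2$. Thus $(0,0,1/2)\in\Crand$.
\end{example}

\section{Summary and discussions}
Under randomized coding, the only attacks that cost rate are those whose effect can be reproduced by several coalitions with no common member. Deterministic coding adds one further restriction, on which users may be active together. For two users this restriction never changes the region.

Two variants are not covered here. One has cost constraints on the inputs. The other, for $k\ge3$, allows private randomness at the encoders, so that a user of rate zero need not send a known word. Its capacity region lies between $\cC$ and $\Crand$, so our results determine it whenever those coincide.

\appendices
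\section{Proof of Theorem~\ref{thm:feas}}\label{app:feas}
\emph{Converse.} Take a conflict with at most $k+1$ scenarios that is realizable at every $v$. Let $\bm v$ be the fixed word of the users outside $J$. For each $e=(j,i)\in\cE$ draw an independent uniform message of user $j$, and let $\bm x_e$ be its codeword.

In scenario $r$ the honest active users send $\bm x_{E_r}$. The coalition $B_r$ passes $\bm x_{\cE\setminus E_r}$ letter by letter through $Q_r$, using at time $t$ the channel that belongs to $v_t$. This attack is independent of the honest messages. By \eqref{eq:realize}, the joint law of the drawn messages and the output is the same in all scenarios.

With probability at least $1/2$, the two disagreeing labels receive different messages. Then no tuple is correct in all scenarios. No blame is correct in all of them either, since $\bigcap_rB_r=\emptyset$. Hence $(k+1)P_e\ge1/2$.

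\emph{Codebook.} Suppose $J$ is not blocked. Fix a small $\eta>0$ and put
\[
d_0=k(k+1),\qquad d_1=(d_0+k)\lceil\eta^{-1}\log|\cX|\rceil,\qquad d=d_0+d_1+k.
\]
We choose $\bm v\in\cX_{J^c}^n$ and codewords $\bm x_e$, $e\in J\times[N]$, such that
\begin{equation}\label{eq:codebook}
D\bigl(\tp(\bm v,\bm x_O)\,\|\,\Unif\bigr)\le\eta\qquad\text{for all }O\subseteq J\times[N]\text{ with }|O|\le d.
\end{equation}
With independent uniform letters, a given $O$ violates this with probability at most $\mathrm{poly}(n)2^{-n\eta}$. There are at most $(kN+1)^d$ sets $O$. So a choice exists for large $n$ if $\delta<\eta/(2d)$.

\emph{Decoding.} Consider a scenario $(B,\lambda)$ with labels in $[N]$, and let $E$ be the graph of $\lambda$. \emph{Accept} the scenario if there is $\bm a\in\cX_B^n$ such that
\begin{equation}\label{eq:accept}
\bigl\|\tp(\bm v,\bm x_O,\bm a,\bm x_E,\bm z)-\tp(\bm v,\bm x_O,\bm a)\times\Unif(\cX_{J\setminus B})\times W\bigr\|\le3\sqrt\eta
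\end{equation}
for every $O\subseteq(J\times[N])\setminus E$ with $|O|\le d_0$. Here $W$ has the inputs $(a,x_E,v_{J^c\setminus B})$.

We claim that for small enough $\eta$, whatever $n$, $N$, the codebook satisfying \eqref{eq:codebook} and $\bm z$ may be, the accepted scenarios contain no conflict. Otherwise there are counterexamples with $\eta\to0$, each with at most $k+1$ scenarios and thus $|\cE|\le d_0$. After renaming labels and passing to a subsequence, the conflict is the same in all of them, and the joint types of $(\bm v,\bm x_\cE,(\bm a_r)_r,\bm z)$ converge to some $P^*$. By \eqref{eq:codebook}, $(v,x_\cE)$ is uniform under $P^*$. Apply \eqref{eq:accept} with $O=\cE\setminus E_r$, take the limit, and sum over $a_r$. This gives, for every $r$, $v$, $x_\cE$ and $z$,
\[
P^*(z|v,x_\cE)=\sum_{a_r}P^*(a_r|v,x_{\cE\setminus E_r})\,W(z|a_r,x_{E_r},v_{J^c\setminus B_r}).
\]
So $J$ is blocked, a contradiction. Fix $\eta$ for which the claim holds.

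If nothing is accepted, the output is arbitrary. Otherwise, if some user belongs to $B$ in every accepted scenario, blame that user. In the remaining case every active user has a label in some accepted scenario, and by the claim this label is unique; output these labels. The output is correct whenever the true scenario is accepted.

\emph{Error analysis.} Fix $B$ and its input $\bm a$. Start with $C=\emptyset$. While there is a set $O\subseteq J\times[N]$ with $|O|\le d_0+k$ and $\hat I(\bm a;\bm x_O|\bm v,\bm x_C)>\eta$, add $O$ to $C$. Each step lowers $\hat H(\bm a|\bm v,\bm x_C)$ by more than $\eta$, so the process ends with $|C|\le d_1$. The set $C$ does not depend on the honest messages. Hence the true $E$ meets $C$ with probability at most $d_1/N$.

Suppose $E\cap C=\emptyset$, and let $O$ be as in \eqref{eq:accept}. Then
\begin{align*}
&D\bigl(\tp(\bm v,\bm x_O,\bm a,\bm x_E)\,\|\,\tp(\bm v,\bm x_O,\bm a)\times\Unif\bigr)
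=\log|\cX_{J\setminus B}|-\hat H(\bm x_E|\bm v,\bm x_O,\bm a)\\
&\qquad\le\bigl[\log|\cX_{J\setminus B}|-\hat H(\bm x_E|\bm v,\bm x_{O\cup C})\bigr]+\hat I(\bm x_E;\bm a|\bm v,\bm x_{O\cup C})\le2\eta.
\end{align*}
The bracket is at most $\eta$ by \eqref{eq:codebook}. The last term is at most $\hat I(\bm a;\bm x_{E\cup O}|\bm v,\bm x_C)\le\eta$, because the process has ended. By Pinsker's inequality, the two distributions in the divergence are within $2\sqrt\eta$.

By Hoeffding's inequality, $\tp(\bm v,\bm x_O,\bm a,\bm x_E,\bm z)$ is within $\sqrt\eta$ of $\tp(\bm v,\bm x_O,\bm a,\bm x_E)\times W$ except with probability $2^{-cn}$ for large $n$, where $c>0$ does not depend on $N$. Therefore $P_e\le d_1/N+(kN+1)^{d_0}2^{-cn}$. This tends to zero if also $\delta<c/(2d_0)$.\hfill$\square$

\section{The decoding order}\label{app:sched}
This appendix is purely combinatorial. Fix positive integers $h,K,L,M$, a number $\Lambda>0$ and rates $R_1,\dots,R_h\ge0$. The set of \emph{cells} is
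\[
\cG=[L]^h\times[K]^h\times[M],\qquad c=(\ell,s,u).
\]
User $j\in[h]$ has \emph{offsets} $\tau_j:[L]\to[K^2]$. Its \emph{pieces} are the triples $p=(j,b,t)$ with $b\in[L]^{j-1}$ and $t\in[2:K^2+K]$. Such a piece contains the cells with
\[
(\ell_1,\dots,\ell_{j-1})=b\qquad\text{and}\qquad\tau_j(\ell_j)+s_j=t.
\]
Each cell lies in exactly one piece of each user. A piece is \emph{interior} if $K+1\le t\le K^2+1$. Put
\[
\nu_j=\frac{|\cG|}{L^{j-1}K^2},\qquad\beta=\frac{(h+1)\Lambda}{K}.
\]
The \emph{load} $w(p)$ is $\nu_j(R_j-\beta)$ for an interior piece of user $j$, and $0$ for any other piece.

A \emph{profile} is a family $f=(f_c)_{c\in\cG}$ of nondecreasing supermodular functions $f_c:2^{[h]}\to[0,\Lambda]$ such that
\begin{equation}\label{eq:profile}
\avg_{s,u}\bigl[f_{\ell,s,u}([h])-f_{\ell,s,u}(D)\bigr]\ge R([h]\setminus D)\qquad\text{for all }\ell\text{ and }D\subseteq[h].
\end{equation}
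Given a linear order on all the pieces, let $D_{c,j}$ be the set of users whose piece through $c$ precedes that of user $j$. The order is \emph{valid} if, for every user $j$ and each of its pieces $p$,
\begin{equation}\label{eq:valid}
\sum_{c\in p}\bigl[f_c(D_{c,j}\cup\{j\})-f_c(D_{c,j})\bigr]\ge w(p).
\end{equation}

\begin{lemma}\label{lem:sched}
For every profile $f$ there are sets $\Bad_j(f)\subseteq[K^2]^L$, each of density at most $K^2(L(K+1))^he^{-2L/K^4}$, such that a valid order exists whenever $\tau_j\notin\Bad_j(f)$ for all $j\in[h]$.
\end{lemma}

\begin{proof}
\emph{A potential.} For $\ell\in[L]^h$ and $\theta\in[0:K]^h$ let
\[
F_\ell(\theta)=\avg_{s,u}f_{\ell,s,u}(\{i:s_i\le\theta_i\}).
\]
This function is supermodular on $[0:K]^h$. For $\theta_j\ge1$, let $\Delta_jF_\ell(\theta)$ be its decrease when $\theta_j$ is lowered by one. Only the cells with $s_j=\theta_j$ contribute, so $0\le\Delta_jF_\ell\le\Lambda/K$. By supermodularity, $\Delta_jF_\ell$ is nondecreasing in the other coordinates.

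View $[L]^h$ as the leaves of a tree whose nodes at depth $j$ are the prefixes $b\in[L]^j$. Write $\ell\succeq b$ for leaves below $b$, and $bl$ for the children of $b$. A \emph{completion} at a node $b$ of depth $j$ assigns to each $\ell\succeq b$ a vector $\sigma(\ell)\in\{0,K\}^{[j+1:h]}$, where $\sigma_i(\ell)$ may depend only on $\ell_1,\dots,\ell_{i-1}$. For $\alpha\in[0:K]^j$ define
\[
\Psi_b(\alpha,\sigma)=\avg_{\ell\succeq b}\Bigl[F_\ell(\alpha,\sigma(\ell))-\sum_{i>j}R_i\frac{\sigma_i(\ell)}{K}\Bigr],\qquad
\Phi_b(\alpha)=\max_\sigma\Psi_b(\alpha,\sigma).
\]
Completions are closed under coordinatewise maximum and minimum. If $\alpha\le\alpha'$, and $\sigma,\sigma'$ are maximizers for $\alpha,\alpha'$ respectively, then
\[
\Psi_b(\alpha',\sigma\vee\sigma')+\Psi_b(\alpha,\sigma\wedge\sigma')\ge\Psi_b(\alpha',\sigma')+\Psi_b(\alpha,\sigma),
\]
so $\sigma\vee\sigma'$ is a maximizer for $\alpha'$. Hence each $\alpha$ has a largest maximizer $\sigma^{b,\alpha}$, and $\sigma^{b,\alpha}$ is nondecreasing in $\alpha$. At the root, \eqref{eq:profile} shows leaf by leaf that the all-$K$ completion is a maximizer, so it is the largest one.

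Now let $b$ have depth $j-1$ and let $\alpha\in[0:K]^{j-1}$. A completion at $b$ consists of one value of $\sigma_j$ and a freely chosen completion at each child. Let $\omega(b,\alpha)\in\{0,K\}$ be the value of $\sigma_j$ in $\sigma^{b,\alpha}$. It follows that
\begin{gather}
\sigma^{b,\alpha}\text{ restricts at the child $bl$ to }\sigma^{bl,(\alpha,\omega(b,\alpha))},\label{eq:restrict}\\
\omega(b,\alpha)=K\ \text{ implies }\ \avg_{l\in[L]}\bigl[\Phi_{bl}(\alpha,K)-\Phi_{bl}(\alpha,0)\bigr]\ge R_j.\label{eq:on}
\end{gather}

\emph{The bad offsets.} Suppose $\omega(b,\alpha)=K$. For $l\in[L]$ and $a\in[0:K]$, abbreviate $\sigma^a=\sigma^{bl,(\alpha,a)}$. Define
\[
\gamma(l,a)=\avg_{\ell\succeq bl}\Delta_jF_\ell\bigl(\alpha,a,\sigma^{a-1}(\ell)\bigr)\in[0,\Lambda/K]\qquad(a\in[K]),
\]
and put $\gamma(l,a)=0$ for other integers $a$. For $a\in[K]$,
\[
\Phi_{bl}(\alpha,a)-\Phi_{bl}(\alpha,a-1)\le\Psi_{bl}((\alpha,a),\sigma^a)-\Psi_{bl}((\alpha,a-1),\sigma^a)
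=\avg_{\ell\succeq bl}\Delta_jF_\ell\bigl(\alpha,a,\sigma^a(\ell)\bigr).
\]
At each leaf, monotonicity allows $\sigma^a(\ell)\ne\sigma^{a-1}(\ell)$ for at most $h$ values of $a$. Each such change alters $\Delta_jF_\ell$ by at most $\Lambda/K$. Summing over $a$ and using \eqref{eq:on}, we get
\[
\avg_l\sum_{a=1}^K\gamma(l,a)\ge R_j-h\Lambda/K.
\]
Let $\tau_j$ be uniformly random, and let $K+1\le t\le K^2+1$. Then $t-\tau_j(l)$ takes each value in $[K]$ with probability $K^{-2}$, independently over $l$. By Hoeffding's inequality,
\begin{equation}\label{eq:good}
\sum_{l=1}^L\gamma(l,t-\tau_j(l))\ge\frac{L}{K^2}(R_j-\beta)
\end{equation}
fails with probability at most $e^{-2L/K^4}$. Let $\Bad_j(f)$ consist of the $\tau_j$ for which \eqref{eq:good} fails for some such $b$, $\alpha$ and $t$. A union bound gives the stated density.

\emph{The order.} Assume no $\tau_j$ is bad. Build a list greedily. A piece $(j,b,t)$ may be appended if all $(j,b,t')$ with $t'<t$ are listed and \eqref{eq:valid} holds for it with respect to the pieces listed so far. Stop when nothing can be appended. We must show that all pieces are listed.

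Let $t(j,b)$ be the least $t$ with $(j,b,t)$ unlisted, or $K^2+K+1$ if there is none. Let $\theta_j(\ell)$ be the number $t(j,(\ell_1,\dots,\ell_{j-1}))-1-\tau_j(\ell_j)$, truncated to $[0:K]$. It depends only on $\ell_1,\dots,\ell_j$. The piece of user $j$ through $(\ell,s,u)$ is listed exactly when $s_j\le\theta_j(\ell)$. For a node $b$ of depth $j$, let $\theta(b)=(\theta_1,\dots,\theta_j)$ be the values that it determines. We prove by downward induction on $j$ that
\begin{equation}\label{eq:induct}
(\theta_{j+1}(\ell),\dots,\theta_h(\ell))\ge\sigma^{b,\theta(b)}(\ell)\qquad\text{for all }b\in[L]^j,\ \ell\succeq b.
\end{equation}
This is vacuous for $j=h$. Assume it at depth $j$, take $b$ of depth $j-1$, and put $\alpha=\theta(b)$. We first show:
\begin{equation}\label{eq:all}
\text{if }\omega(b,\alpha)=K,\text{ then all pieces }(j,b,\cdot)\text{ are listed.}
\end{equation}
Otherwise let $p=(j,b,t)$ be the first unlisted one. It is interior, since a piece of load $0$ could be appended. Put $a_l=t-\tau_j(l)$. If $a_l\in[K]$, then $\theta(bl)=(\alpha,a_l-1)$. Were $p$ appended, the left side of \eqref{eq:valid} would be
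\[
K^hM\sum_{l:\,a_l\in[K]}\ \sum_{\ell\succeq bl}\Delta_jF_\ell\bigl(\alpha,a_l,\theta_{j+1}(\ell),\dots,\theta_h(\ell)\bigr)
\ge K^hML^{h-j}\sum_l\gamma(l,a_l)\ge w(p).
\]
The first inequality uses \eqref{eq:induct} and the monotonicity of $\Delta_jF_\ell$, and the second is \eqref{eq:good}. So $p$ could be appended, a contradiction. This proves \eqref{eq:all}.

By \eqref{eq:all}, $\theta(bl)\ge(\alpha,\omega(b,\alpha))$ for every $l$. The induction hypothesis, the monotonicity of largest maximizers and \eqref{eq:restrict} now give \eqref{eq:induct} at $b$.

At the root, \eqref{eq:induct} says that every $\theta_j(\ell)$ equals $K$. Applying \eqref{eq:restrict} from the root downward gives $\omega(b,\theta(b))=K$ at every node that is not a leaf. By \eqref{eq:all}, all pieces are listed.
\end{proof}

\section{Proof of Lemma~\ref{lem:inner}}\label{app:inner}
Renumber the users so that $J=[h]$. We may assume that $R$ satisfies \eqref{eq:region} for some $P^1,\dots,P^M$. Use the cells and pieces of Appendix~\ref{app:sched} with $\Lambda=\log|\cZ|$.

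\emph{Parameters.} Fix a small $\epsilon>0$, and then $K$ with $\beta\le\epsilon$ and $1/K\le\epsilon$. Put
\[
L=\lceil\log^2n\rceil,\qquad m=\lfloor n/|\cG|\rfloor,\qquad q=\lceil m/\log n\rceil.
\]
Each cell is given $m$ channel uses, and leftover uses are ignored. The numbers of cells and pieces are polylogarithmic in $n$. So there are $2^{\mathrm{polylog}(n)}$ orders on the pieces.

Let $\zeta(\eta)$ be the largest distance to $\cT_\cF(P^u)$ of a distribution that is within $\eta$ of $\cH_B(P^u)$ for every $B\in\cF$, maximized over $u$ and ambiguous $\cF$. By compactness, $\zeta(\eta)\to0$ as $\eta\to0$. Choose $\eta>0$ so small that, for all $j$ and $D\not\ni j$, changing a law of $(X_j,X_D,Z)$ by at most $(h+1)\eta+\zeta(\eta)$ changes $I(X_j;X_DZ)$ by at most $\epsilon/K^2$. This choice does not depend on $n$.

\emph{Encoding.} The key of an active user $j$ has the following independent parts:
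\begin{itemize}
\item uniformly random offsets $\tau_j$;
\item for each cell $c$, a uniformly random $q$-subset $S_{c,j}$ of its positions, and a \emph{pilot word} of length $m$;
\item for each of its pieces $p$, a codebook with $\lceil2^{m(w(p)-3\epsilon\nu_j)}\rceil$ codewords.
\end{itemize}
A codeword assigns a word of length $m$ to every cell of $\cG$, although only the cells of $p$ are used. All letters of pilot words and codewords are independent, with law $P^u_j$ in the cell $(\ell,s,u)$.

A message selects one codeword for each piece. In cell $c$, user $j$ sends its pilot word on $S_{c,j}$, and elsewhere it sends the selected codeword of its piece through $c$. A user $j\notin J$ sends the letter on which $P^u_j$ is concentrated, and we regard this letter as its pilot at every position. Counting interior pieces gives
\[
\log N_j\ge m|\cG|(1-1/K)\max\{R_j-4\epsilon,0\},
\]
which is at least $n(R_j-\delta)$ for small $\epsilon$ and large $n$.

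\emph{Decoding.} For $A\subseteq J$ let $S_{c,A}=\bigcap_{j\in A}S_{c,j}$, where $S_{c,\emptyset}$ is the whole cell. Call $A$ \emph{large in $c$} if $|S_{c,A}|\ge m(2\log n)^{-|A|}$. The decoder stops as soon as it blames a user. All choices and ties are resolved by fixed rules.

\emph{Step 1.} If in some cell a set $A$ is large and $A\cup\{i\}$ is not, blame $i$. If there is no such case, all subsets of $J$ are large in all cells.

\emph{Step 2.} Let $\hat T_c$ be the joint type on $S_{c,J}$ of the pilots of all $k$ users and the output. Let $\cF$ be the family of $B\in\cA$ such that $\hat T_c$ is within $\eta$ of $\cH_B(P^u)$ for every $c=(\ell,s,u)$. If $\cF$ is empty, stop with any output. If its members have a common user, blame that user. Otherwise $\cF$ is ambiguous. Choose $T_c\in\cT_\cF(P^u)$ within $\zeta(\eta)$ of $\hat T_c$, and put
\[
f_c(D)=I_{T_c}(X_D;Z),\qquad D\subseteq J.
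\]
The inputs are independent under $T_c$, so for $j\notin D$,
\begin{equation}\label{eq:incr}
f_c(D\cup\{j\})-f_c(D)=I_{T_c}(X_j;X_DZ).
\end{equation}
Hence $f_c$ is nondecreasing and supermodular. As $X_{J^c}$ is constant, $f_c(J)-f_c(D)\ge g_{\cF,J\setminus D}(P^u)$. So \eqref{eq:region} implies \eqref{eq:profile}, and $f$ is a profile.

\emph{Step 3.} If $\tau_j\in\Bad_j(f)$ for some $j\in J$, blame $j$. Otherwise choose a valid order, which exists by Lemma~\ref{lem:sched}.

\emph{Step 4.} Process the pieces in this order. When a piece $p$ of user $j$ is reached, reconstructions $\hat{\bm x}_{c,i}$ are available for $c\in p$ and $i\in D_{c,j}$.
\begin{itemize}
\item[(a)] \emph{Check.} For $c\in p$, let $\bm\xi_c$ consist of the pilot word of $j$, the words $\hat{\bm x}_{c,D_{c,j}}$ and the output $\bm z_c$. Blame $i\in J$ if, for some $c\in p$ and $A\subseteq J\setminus\{i\}$ with $j\in A$,
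\[
\bigl\|\tp_{S_{c,A}}(\bm\xi_c)-\tp_{S_{c,A\cup\{i\}}}(\bm\xi_c)\bigr\|>\eta.
\]
\item[(b)] \emph{Decode.} Choose the codeword $\bm x$ of $p$ with the largest \emph{score} $\sum_{c\in p}\hat I(\bm x_c;\hat{\bm x}_{c,D_{c,j}},\bm z_c)$, each term being computed on the positions outside $S_{c,j}$. For $c\in p$, let $\hat{\bm x}_{c,j}$ be $\bm x_c$ overwritten on $S_{c,j}$ by the pilot word.
\end{itemize}
If nobody is blamed, output the messages given by the chosen codewords.

\emph{Error analysis.} Fix $B\in\cA$, its input, its keys and the honest messages. Call the unselected codewords of honest users \emph{wrong}. Let $\Omega$ consist of the honest channel inputs and the channel output. Given all offsets, pilot sets and wrong codewords, the honest input letters are independent with laws $P_j^u$. Consequently,
\begin{equation}\label{eq:indep}
\text{$\Omega$, the honest $\tau_j$, the honest $S_{c,j}$ and the wrong codewords are mutually independent.}
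\end{equation}

The order chosen in Step 3 depends on the pilot sets, so we consider all orders at once. For each order $\pi$ define words $\tilde{\bm x}^\pi_{c,j}$, $j\in J$, by running through the pieces as follows. If $j$ is honest, take its true channel input. If $j\in B$, apply Step 4(b) to the words already defined, with no checks. These words are functions of $\Omega$ and the offsets alone. Each $\tilde{\bm x}^\pi_{c,j}$ agrees with the pilot word of $j$ on $S_{c,j}$.

We show that each of the following four events has probability $1-n^{-\omega(1)}$. All bounds are uniform in the quantities fixed above.

\emph{(E1) For every honest $i\in J$, order $\pi$, cell $c$ and set $A\subseteq J\setminus\{i\}$ that is large in $c$, the set $A\cup\{i\}$ is large in $c$, and the types of $(\tilde{\bm x}^\pi_{c,J},\bm z_c)$ on $S_{c,A}$ and on $S_{c,A\cup\{i\}}$ are within $\eta$.}

Condition on $\Omega$, the offsets and $S_{c,A}$. By \eqref{eq:indep}, $S_{c,i}$ is still uniform. The number of occurrences of a given letter of $(\tilde{\bm x}^\pi_{c,J},\bm z_c)$ in $S_{c,A\cup\{i\}}$ is hypergeometric, with mean $q/m$ times the number in $S_{c,A}$. It deviates from its mean by more than $\eta'q|S_{c,A}|/m$ with probability at most
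\[
2e^{-2\eta'^2q(2\log n)^{-2h}}\le2^{-n/\mathrm{polylog}(n)}.
\]
For a small constant $\eta'$, both assertions follow if no letter deviates this much. The union bound has only $2^{\mathrm{polylog}(n)}$ terms.

\emph{(E2) If Step 2 is reached, then $B\in\cF$.}

Condition on pilot sets for which $J$ is large in $c$. Then $\hat T_c$ is an average of at least $n/\mathrm{polylog}(n)$ independent indicator vectors. Its mean has the form \eqref{eq:H}, where $\Gamma$ is the joint type on $S_{c,J}$ of the pilots of $B$ and the actual input of $B$. Apply Hoeffding's inequality and a union bound over cells.

\emph{(E3) If Step 3 is reached, then $\tau_j\notin\Bad_j(f)$ for all honest $j\in J$.}

Steps 1 and 2 depend only on $\Omega$ and the pilot sets. By \eqref{eq:indep}, their outcome is independent of each honest $\tau_j$. The density in Lemma~\ref{lem:sched} is $n^{-\omega(1)}$ because $L=\lceil\log^2n\rceil$.

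\emph{(E4) For every order $\pi$ and every piece $p$ of an honest user $j$, each wrong codeword has score less than $w(p)-2\epsilon\nu_j$ against the words $\tilde{\bm x}^\pi$ and $\bm z$.}

By \eqref{eq:indep}, a wrong codeword is independent of these words, the offsets and the pilot sets. An i.i.d.\ word of length $m-q$ has a prescribed joint type with a fixed word with probability at most $2^{-(m-q)I}$, where $I$ is the mutual information of that type. There are at most $(m+1)^{|\cG||\cX||\cZ|}$ ways to choose a joint type in every cell. There are fewer than $2^{m(w(p)-3\epsilon\nu_j)}$ wrong codewords. So the failure probability for given $\pi$ and $p$ is at most
\[
2^{\mathrm{polylog}(n)}\,2^{m(w(p)-3\epsilon\nu_j)-(m-q)(w(p)-2\epsilon\nu_j)}\le2^{\mathrm{polylog}(n)-\nu_j(m\epsilon-qR_j)}.
\]
Since $\nu_j\ge L/K\ge1$ for large $n$, and $q=o(m)$, this survives the union bound over $\pi$ and $p$.

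Assume (E1)--(E4). Then Steps 1--3 either blame a member of $B$ or produce a valid order $\pi$. We show by induction along $\pi$ that Step 4 blames no honest user, decodes the honest pieces correctly, and maintains $\hat{\bm x}=\tilde{\bm x}^\pi$.

Consider a piece $p$ of user $j$. On $S_{c,j}$, the tuple $\bm\xi_c$ coincides with a subtuple of $(\tilde{\bm x}^\pi_{c,J},\bm z_c)$. So by (E1) the check blames no honest user. Suppose it blames nobody. If $j\in B$, then $\hat{\bm x}_{c,j}=\tilde{\bm x}^\pi_{c,j}$ by definition.

Suppose $j$ is honest. For $c\in p$ and $D=D_{c,j}$, follow the type of $(\tilde{\bm x}^\pi_{c,j},\hat{\bm x}_{c,D},\bm z_c)$ through a chain of position sets.
\begin{itemize}
\item From the complement of $S_{c,j}$ to the whole cell, it moves by at most $2q/m\le\eta$.
\item From the whole cell to $S_{c,j}$, it moves by at most $\eta$, by (E1) with $A=\emptyset$.
\item From $S_{c,j}$ to $S_{c,J}$, adding one user at a time, it moves by at most $(h-1)\eta$, because the checks were passed.
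\end{itemize}
On $S_{c,J}$ all these words are pilots, so the type there is a marginal of $\hat T_c$. That marginal is within $\zeta(\eta)$ of the corresponding marginal of $T_c$.

By the choice of $\eta$, cell $c$ contributes at least $I_{T_c}(X_j;X_DZ)-\epsilon/K^2$ to the score of the selected codeword. The piece has at most $K^2\nu_j$ cells. By \eqref{eq:incr} and \eqref{eq:valid}, the score is at least $w(p)-\epsilon\nu_j$. By (E4) the selected codeword wins, which completes the induction. The decoder's output is therefore correct for $B$.\hfill$\square$

\section{Proof of Lemma~\ref{lem:derand}}\label{app:derand}
The case $J=\emptyset$ is trivial. Otherwise, Theorem~\ref{thm:feas} and Lemma~\ref{lem:outer} give a point of $\cR_J$ that is positive on $J$. By convexity such points are dense in $\cR_J$. Let $R$ be one of them, and let $0<2\delta<\min_{j\in J}R_j$. It suffices to achieve the rates $R_j-2\delta$ on $J$ and $0$ elsewhere.

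Put $n_1=\lceil\sqrt n\rceil$ and $N=n_1^4\ge n^2$. On the first $n_1$ channel uses we employ the code of Theorem~\ref{thm:feas} with $N$ messages for each active user. On the rest we employ the code of Lemma~\ref{lem:inner}, with error $\epsilon_n=n^{-\omega(1)}$. The first code will carry the index of a key in a public list. The index decoded for a deviating user is a function of the channel output, so it may be correlated with the honest indices. We therefore protect against all such indices simultaneously.

For each $j\in J$ draw a list of $N$ independent keys $\kappa_{j,1},\dots,\kappa_{j,N}$. Fix $B\in\cA$, its input in the second part, and the honest messages of the second code. Let $H=J\setminus B$, and condition on the lists of the users in $J\cap B$. For honest keys $\kappa_H$, let $e(\kappa_H)$ be the probability that the second decoder errs for \emph{at least one} choice of keys from those lists. By a union bound, its mean over $\kappa_H$ is at most $N^k\epsilon_n$. We want
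\begin{equation}\label{eq:lists}
\avg_{l\in[N]^H}e\bigl((\kappa_{j,l_j})_{j\in H}\bigr)\le N^k\epsilon_n+n^{-1/4}.
\end{equation}
This is immediate if $H=\emptyset$. Otherwise, split $[N]^H$ into the orbits of adding $(1,\dots,1)$ modulo $N$. The $N$ terms in an orbit are independent. By Hoeffding's inequality, \eqref{eq:lists} fails with probability at most $N^ke^{-2n^{3/2}}$. There are only $2^{O(n)}$ choices of $B$, its input and the messages. So for large $n$ some lists satisfy \eqref{eq:lists} for all of them. Fix these lists.

The message of user $j\in J$ is now a pair $(l_j,\mu_j)$. It sends $l_j$ with the first code, and $\mu_j$ with the second code under the key $\kappa_{j,l_j}$. The receiver runs the first decoder, and then the second with the keys so indicated. It repeats the first blame that occurs, and otherwise outputs the decoded pairs. For each fixed tuple $(\mu_j)$, the error averaged over the honest indices is at most the error of the first code plus the right side of \eqref{eq:lists}. This tends to zero.

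Finally, let $N'_j=\lfloor2^{n(R_j-2\delta)}\rfloor$. For large $n$ we have $N'_j\ge N$, and the second code has at least $N'_j$ messages for user $j$. Keep $\lceil N'_j/N\rceil$ values of $\mu_j$, and then discard at most half of the pairs so that exactly $N'_j$ remain. This multiplies the average error by at most $2^k$.\hfill$\square$

\end{document}
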